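\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{NNTheorem}{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Configurations of \^homologous saddle connections]
{Configurations of \^Homologous Saddle Connections:
a Short Proof of the Masur--Zorich Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masur and Zorich classified the configurations of \^homologous saddle
connections, which index the principal boundary of a stratum of
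quadratic differentials. We give a short proof of their theorem. The
possible graphs are read off from a dimension count. All the surgeries,
both those which create boundary components and those which collapse
them, are replaced by one operation: changing the widths of the
rectangles in a first return decomposition.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Saddle connections which shrink together}

A quadratic differential with at most simple poles makes a compact
Riemann surface into a flat surface with cone points. If a deformation
shrinks one saddle connection, other saddle connections may be forced to
shrink with it. For Abelian differentials the resulting patterns were
determined by Eskin, Masur and Zorich~\cite{EMZ}. For quadratic
differentials which are not squares, Masur and Zorich~\cite{MZ} called
such saddle connections \emph{\^homologous}. Their Main Theorem lists
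all the ways in which a \^homologous collection in general position can
cut a surface. For uses of this list see~\cite{AEZ,B:conf,RZ}.

The proof in~\cite{MZ} begins with four cases for a pair of saddle
connections, and then treats the dual graphs according to their number
of loops. Seventeen types of surfaces with boundary are built by local
and nonlocal surgeries, the latter relying on a theorem of Hubbard and
Masur on transversals~\cite{HM}. Finally, forty exceptional cases are
excluded by deforming the surface and reversing the surgeries.

We derive the same theorem from two facts. The first is that $n$
\^homologous saddle connections cut out exactly $n-1$ pieces with
trivial holonomy (Theorem~\ref{th:count}). The list of graphs then comes
from the two partitions of the number $2$. The second is that on a piece
with minimal horizontal foliation the boundary lengths can be prescribed
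at will, subject only to the Stokes formula
(Proposition~\ref{pr:resize}). Length zero is allowed both before and
after the change. So this one statement constructs all seventeen types
and also rules out all the exceptions.

Two classical results on closed surfaces are used without proof: the
decomposition into cylinders and minimal components, and the
Masur--Smillie list of nonempty strata, on which~\cite{MZ} relies as
well. Both are stated in section~\ref{s:prelim}. No result
of~\cite{MZ} is used.

\subsection*{Related work}

The definitions and the classification are due to Masur and Zorich. We
also keep three ideas from their proof: computing parities from signed
lengths, assembling the surface vertex by vertex, and explaining the
exceptions by a collapse into an empty stratum.

For two saddle connections, a criterion in terms of a piece with trivial
holonomy is \cite[Theorem~1]{MZ}. Boissy~\cite[Appendix]{B:deg} gave
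another proof of it, and Apisa and Aygun~\cite{AA} extended it to
$k$-differentials. Theorem~\ref{th:count} is a version for a whole
collection. In~\cite{B:deg} Boissy also studies the nonlocal surgeries,
and uses rectangle decompositions in analyzing the collapse of a single
saddle connection. D.~Chen and Q.~Chen~\cite{CC} start from the known
configurations and describe the principal boundary by twisted
differentials; the division of a neighborhood of a hole into half-discs,
which we use, appears there and in~\cite{EMZ,MZ}.

The closest relative of Proposition~\ref{pr:resize} known to us is the
theorem of Minsky and Weiss~\cite{MW} that the zeroes of a closed
translation surface can be moved horizontally as long as they do not
collide. The device of shortening a transversal until all the rectangles
of Veech's construction~\cite{V} are long belongs to that circle of
ideas, which Minsky and Weiss trace back to Thurston and Sullivan. Here
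it is applied to surfaces with boundary and with holonomy, and it is
allowed to create and to destroy boundary. The linear algebra involved
is the standard computation of the rank of the incidence matrix of a
signed graph~\cite{Z}.

\section{Plan of the paper and statements of theorems}
\label{s:statements}

A \emph{flat surface} is a compact connected oriented surface with a
finite nonempty set $P$ of singular points and, away from $P$, an atlas
with transition maps $z\mapsto\pm z+c$. The boundary, if there is one,
is a union of horizontal saddle connections. An interior singular point
of \emph{order} $d\ge-1$ has angle $(d+2)\pi$; it is a \emph{marked
point} if $d=0$. A boundary singular point of \emph{order} $k\ge0$ has
angle $(k+1)\pi$. The holonomy is \emph{trivial} if the local forms
$\pm dz$ can be assembled into a global form $\omega$. The closed
surfaces with nontrivial holonomy and with multiset of orders $\alpha$
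form the stratum $\cQ(\alpha)$.

\subsection{\^Homologous saddle connections}

Let $S\in\cQ(\alpha)$. Let $p:\hat S\to S$ be the connected ramified
double cover on which $\pm dz$ becomes a single-valued form
$\hat\omega$, and put $\hat P=p^{-1}(P)$. For an oriented saddle
connection $\gamma_i$ with lifts $\gamma_i',\gamma_i''$, define a class
in $H_1(\hat S,\hat P;\Z)$ by
$$
[\hat\gamma_i]=
\begin{cases}
[\gamma_i'] & \text{if } [\gamma_i']+[\gamma_i'']=0,\\
[\gamma_i']-[\gamma_i''] & \text{otherwise.}
\end{cases}
$$

\begin{definition}
A collection $\gamma=\{\gamma_1,\dots,\gamma_n\}$ of $n\ge1$ distinct
saddle connections is \emph{\^homologous} if the classes
$[\hat\gamma_i]$ agree up to sign. It is \emph{in general position} if
it contains every saddle connection parallel to its members.
\end{definition}

Integrating $\hat\omega$ shows that \^homologous saddle connections are
parallel, so their interiors are disjoint. We always rotate $S$ to make
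them horizontal.

Cutting a closed flat surface $S$ along any collection $\gamma$ of
horizontal saddle connections gives flat surfaces with boundary $S_v$,
the \emph{pieces}. They are the vertices of a connected graph
$\Gamma(S,\gamma)$, whose edge $\gamma_i$ joins the pieces on the two
banks of $\gamma_i$. Thus the half-edges at $v$ are the saddle
connections of $\partial S_v$. In any connected graph, give an edge and
its two halves the \emph{weight} $w=2$ if the edge is a bridge (its
removal disconnects the graph), and $w=1$ otherwise.

\begin{theorem}
\label{th:count}
A collection of $n$ horizontal saddle connections on $S\in\cQ(\alpha)$
is \^homologous if and only if their lengths are proportional to their
weights and exactly $n-1$ of the pieces have trivial holonomy.
\end{theorem}

This is proved in section~\ref{s:prelim}.

\subsection{The graph of pieces}

Label a vertex $\circ$ if its piece is a flat cylinder without interior
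singular points. Label any other vertex $+$ or $-$ according as its
piece has trivial or nontrivial holonomy. Call a vertex \emph{ordinary}
if it has valence two and label $+$ or $\circ$.

\begin{definition}
\label{def:admissible}
A labelled graph is \emph{admissible} if it has one of the following
shapes, where all vertices not mentioned are ordinary, and vertices of
valence three or four are labelled $+$ or $\circ$:
\begin{itemize}
\item[a)] a path joining two $-$ vertices;
\item[b)] a cycle through one $-$ vertex;
\item[c)] a cycle and a path leading from it to a $-$ vertex of valence
one;
\item[d)] two disjoint cycles and a path joining them;
\item[e)] two cycles with a single common vertex.
\end{itemize}
Each path and each cycle has at least one edge.
\end{definition}

\begin{theorem}
\label{th:graph}
If $\gamma$ is \^homologous, then $\Gamma(S,\gamma)$ is admissible.
\end{theorem}

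This is proved in section~\ref{s:graph}.

\subsection{Signs and parities}

Orient each $\partial S_v$ so that $S_v$ lies to its left. For a
half-edge $h$, let $\sigma h$ be the next one along the boundary, and
let $k(h)$ be the order of the boundary singular point between $h$ and
$\sigma h$. The orbits of the permutation $\sigma$ are the boundary
components of the pieces.

At a $+$ or $\circ$ vertex of an admissible graph we give the half-edges
\emph{signs} $s(h)=\pm1$. At valence two the two signs are opposite. At
valence three or four, two half-edges get the same sign exactly when
they lie on a common cycle of the graph. This determines the signs at
each vertex up to a simultaneous change, and we fix a choice. Up to that
change, the numbers $s(h)w(h)$ are $(w,-w)$, $(1,1,-2)$ or
$(1,1,-1,-1)$. In particular
\begin{equation}
\label{eq:balance}
\sum_{h\text{ at }v}s(h)\,w(h)=0 .
\end{equation}

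\begin{theorem}
\label{th:parity}
If $\gamma$ is \^homologous, then:
\begin{itemize}
\item[(C1)] at a $+$ vertex all interior orders are even, and $k(h)$ is
even if and only if $s(h)=s(\sigma h)$;
\item[(C2)] at a $\circ$ vertex all $k(h)$ vanish, and $\sigma$ has two
orbits, the positive and the negative half-edges.
\end{itemize}
If moreover $S$ has no marked points, then:
\begin{itemize}
\item[(C3)] no interior order is $0$, and there is no edge both of whose
halves are fixed points of $\sigma$ at $\circ$ vertices.
\end{itemize}
\end{theorem}

This is proved in section~\ref{s:parity}.

\subsection{Configurations}

For an orbit $\cB$ of $\sigma$ put
$$
D_\cB=\sum_{h\in\cB}k(h)-2 .
$$
For a $\pm$ vertex $v$, let $\alpha'_v$ be the multiset formed by the
interior orders at $v$ and the numbers $D_\cB$ of the orbits at $v$.

\begin{definition}
\label{def:configuration}
A \emph{configuration} consists of an admissible graph, a permutation
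$\sigma$ of the half-edges at each vertex, an integer $k(h)\ge0$ for
each half-edge, and a finite multiset of integers $d\ge-1$ (the interior
orders) at each $\pm$ vertex. These data must satisfy (C1)--(C3) and:
\begin{itemize}
\item[(C4)] at a $\pm$ vertex $v$ every $D_\cB$ is at least $-1$, and
the sum of $\alpha'_v$ is a multiple of $4$ not less than $-4$;
\item[(C5)] at a $-$ vertex $v$ the nonzero entries of $\alpha'_v$ do
not form one of the multisets
\begin{equation}
\label{eq:empty}
\emptyset,\qquad\{1,-1\},\qquad\{3,1\},\qquad\{4\}.
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
This is \cite[Definition~3]{MZ}, with rules in place of pictures and
tables. Here is the dictionary; the proofs do not need it. At a $+$
vertex, writing the orbits of $\sigma$ by their signed weights gives the
fourteen local ribbon graphs of~\cite{MZ}, and (C1) gives their
parities:
$$
\begin{array}{ll@{\qquad}ll}
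+2.1 &(w,-w)        & +2.2 &(w)(-w)\\
+3.1 &(1,1,-2)      & +3.2a&(1,1)(-2)\\
+3.2b&(1,-2)(1)     & +3.3 &(1)(1)(-2)\\
+4.1a&(1,1,-1,-1)   & +4.1b&(1,-1,1,-1)\\
+4.2a&(1,-1)(1,-1)  & +4.2b&(1,1)(-1,-1)\\
+4.2c&(1,1,-1)(-1)  & +4.3a&(1,-1)(1)(-1)\\
+4.3b&(1,1)(-1)(-1) & +4.4 &(1)(1)(-1)(-1)
\end{array}
$$
At such a vertex $D_\cB$ is even by (C1), so (C4) gives $D_\cB\ge0$. The
permutations at a $-$ vertex are the types $-1.1$, $-2.1$, $-2.2$, and
(C2) describes $\circ2.2$, $\circ3.2$, $\circ4.2$. The second half of
(C3) forbids an edge between two $\circ$ vertices of valence two, and a
bridge between any two $\circ$ vertices; these are the restrictions on
cylinders in \cite[Theorem~2]{MZ}. Distributing the entries
of~\eqref{eq:empty} among the interior orders and the $D_\cB$, any
remaining $D_\cB$ being $0$, gives the $9+20+11$ entries of the
exceptional table. (In shape a) all our weights are $2$, whereas
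\cite{MZ} rescales them to $1$.)
\end{remark}

\subsection*{Principal boundary}

The principal boundary stratum of a configuration consists of the
families of closed flat surfaces $S'_v$, one for each $\pm$ vertex,
where $S'_v$ has orders $\alpha'_v$ and has trivial holonomy exactly
when $v$ is labelled $+$. In the usual notation, $S'_v$ lies in
$\cH(\alpha'_v/2)$ or in $\cQ(\alpha'_v)$. The next two theorems pass to
this boundary and back. Both are deduced in section~\ref{s:boundary}
from the construction of section~\ref{s:resize}.

\begin{theorem}
\label{th:close}
Let $\gamma$ be \^homologous and in general position, and let $v$ be a
$\pm$ vertex. Then $\alpha'_v$ is the multiset of orders of a closed
flat surface, whose holonomy is trivial exactly when $v$ is labelled
$+$.
\end{theorem}

\begin{theorem}
\label{th:open}
Every configuration is the set of data of a \^homologous collection in
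general position on a closed flat surface with nontrivial holonomy.
\end{theorem}

\subsection*{Main Theorem}

\begin{MainTheorem}[Masur--Zorich]
The data of a \^homologous collection in general position on a surface
$S\in\cQ(\alpha)$ without marked points form a configuration.
Conversely, every configuration is realized by a \^homologous collection
on some flat surface, and the collection can be taken in general
position.
\end{MainTheorem}

\begin{proof}
The graph is admissible by Theorem~\ref{th:graph}, and (C1)--(C3) hold
by Theorem~\ref{th:parity}. Conditions (C4) and (C5) follow from
Theorem~\ref{th:close} and the Masur--Smillie theorem. The converse is
Theorem~\ref{th:open}.
\end{proof}

\begin{remark}[Marked points]
The absence of marked points in the first assertion is implicit
in~\cite{MZ}, where (C3) is part of the definition. We use it only to
obtain (C3), and we never use (C3) in the construction. Hence for
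surfaces with marked points both assertions hold with (C3) deleted. In
the second assertion, here as in~\cite{MZ}, the configuration itself may
force an endpoint of $\gamma$ to have angle $2\pi$
(see~\eqref{eq:endpoint}); such an endpoint is a marked point.
\end{remark}

\section{Preliminaries and the dimension count}
\label{s:prelim}

Call a flat surface \emph{minimal} if all its horizontal saddle
connections lie in the boundary, and every horizontal ray in the
interior either ends at a singular point or is dense. The two results
that we quote are the following.

\begin{NNTheorem}[see {\cite[\S11]{St}}]
If a closed flat surface is cut along all its horizontal saddle
connections (possibly none), then each piece is minimal or is a flat
cylinder without interior singular points.
\end{NNTheorem}

\begin{NNTheorem}[Masur--Smillie~\cite{MS}]
A nonempty finite multiset $\alpha$ of integers $\ge-1$ can be the
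multiset of orders of a closed flat surface only if its sum is a
multiple of $4$ not less than $-4$. Under this condition, it occurs with
trivial holonomy if and only if all its entries are even, and it occurs
with nontrivial holonomy if and only if its nonzero entries do not form
one of the multisets~\eqref{eq:empty}.
\end{NNTheorem}

\begin{proof}[Proof of Theorem~\ref{th:count}]
If $\gamma_i$ is a bridge, it bounds the union of the pieces on one side
of it; lifting this chain gives $[\gamma_i']+[\gamma_i'']=0$. If it is
not a bridge, some closed curve in $S\setminus P$ crosses it exactly
once, so $p_*([\gamma_i']+[\gamma_i''])=2[\gamma_i]\neq0$ in
$H_1(S,P;\Z)$. In both cases, writing $w_i$ for the weight,
\begin{equation}
\label{eq:period}
w_i[\hat\gamma_i]=[\gamma_i']-[\gamma_i''],
\qquad\text{and so}\qquad
\int_{\hat\gamma_i}\hat\omega=\pm\frac{2|\gamma_i|}{w_i}\neq0 .
\end{equation}

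The group $H_1(\hat S,\hat P;\Z)$ is free, so we may use real
coefficients. Let $G$ be the preimage of
$P\cup\gamma_1\cup\dots\cup\gamma_n$. In the exact sequence of the
triple $(\hat S,G,\hat P)$, take the $(-1)$-eigenspaces of the deck
involution:
$$
H_2^-(\hat S,\hat P)\longrightarrow H_2^-(\hat S,G)\longrightarrow
H_1^-(G,\hat P)\longrightarrow H_1^-(\hat S,\hat P).
$$
The first space is zero, because $\hat S$ is connected and the
involution preserves orientation. The components of $\hat S\setminus G$
form a basis of $H_2(\hat S,G)$. A piece with nontrivial holonomy is
covered by one invariant component, and a piece with trivial holonomy by
two components which are exchanged. So the dimension of the second space
is the number $t$ of pieces with trivial holonomy. The third space has
the basis $\gamma_i'-\gamma_i''$, $1\le i\le n$. Therefore the classes
$[\hat\gamma_i]$ span a space of dimension $n-t$.

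Classes with nonzero periods agree up to sign if and only if they span a
line and their periods agree up to sign. By~\eqref{eq:period} this is
the assertion.
\end{proof}

\section{The graph of pieces}
\label{s:graph}

On each piece $S_v$ with trivial holonomy choose a global form
$\omega_v=\pm dz$. For a half-edge $h$ at $v$, let $\varepsilon(h)$ be
the sign of $\int_h\omega_v$. The Stokes formula reads
\begin{equation}
\label{eq:stokes}
\sum_{h\text{ at }v}\varepsilon(h)\,|h|=0 .
\end{equation}
Also, in any labelled graph with $n$ edges and with $t$ vertices
labelled $+$ or $\circ$, the valences add up to $2n$, so
\begin{equation}
\label{eq:valence}
\sum_{v\text{ labelled }+,\,\circ}(\val v-2)\ +
\sum_{v\text{ labelled }-}\val v\ =\ 2(n-t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
By Theorem~\ref{th:count} the right side of~\eqref{eq:valence} equals
$2$. By~\eqref{eq:stokes} a $+$ or $\circ$ vertex has valence at least
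two. So ordinary vertices contribute $0$ to the left side, and every
other vertex contributes a positive integer.

If one vertex contributes $2$, it is a $-$ vertex of valence two, or a
$+$ or $\circ$ vertex of valence four. As the graph is connected, it has
shape b) or e).

Otherwise two vertices contribute $1$ each. Each of them is a $-$ vertex
of valence one, or a $+$ or $\circ$ vertex of valence three. The graph
then has shape a), c) or d), or it consists of two vertices of valence
three joined by three paths. In the last case there are no bridges, so
all the $\gamma_i$ have the same length. This
contradicts~\eqref{eq:stokes}, since $\pm1\pm1\pm1\neq0$.
\end{proof}

\section{Signs and parities of boundary singularities}
\label{s:parity}

In the following lemma $\gamma$ is any collection of horizontal saddle
connections on a closed flat surface $S$.

\begin{lemma}
\label{lm:cycle}
Let $Z$ be a cycle of $\Gamma(S,\gamma)$ through a $+$ or $\circ$ vertex
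$v$, all other vertices of $Z$ being ordinary. Glue the pieces of $Z$
along the edges of $Z$. The form $\omega_v$ extends to the resulting
surface if and only if $\varepsilon$ takes opposite values on the two
half-edges of $Z$ at $v$.
\end{lemma}

\begin{proof}
The two halves of an edge carry opposite boundary orientations. So the
forms on its two banks match exactly when the halves have opposite
values of $\varepsilon$. Leave $v$ by a half-edge of $Z$ with, say,
$\varepsilon=1$, and choose the form on each successive piece to match
the previous one. We enter each ordinary vertex by a half-edge with
$\varepsilon=-1$, and by~\eqref{eq:stokes} we leave it by one with
$\varepsilon=1$. The forms match along the last edge exactly when its
half at $v$ has $\varepsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:parity}]
We first show that $\varepsilon=\pm s$ at each $+$ or $\circ$ vertex. At
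valence two this is~\eqref{eq:stokes}. At valence three it follows
from~\eqref{eq:stokes} because the lengths are in ratio $1:1:2$. At
valence four the lengths are equal, so $\varepsilon$ takes each value
twice. If it took opposite values on one of the two cycles, it would do
so on the other. By Lemma~\ref{lm:cycle} the form $\omega_v$ would then
extend to all of $S$, whose holonomy is nontrivial. Hence
$\varepsilon=\pm s$ here too.

Between $h$ and $\sigma h$ the boundary turns through the angle
$-k(h)\pi$. So $\varepsilon(\sigma h)=(-1)^{k(h)}\varepsilon(h)$. A loop
around an interior point of odd order has nontrivial holonomy. This
proves (C1). On a cylinder all boundary angles are $\pi$, and
$\varepsilon$ equals $1$ on one boundary circle and $-1$ on the other.
This proves (C2). If each half of an edge is an entire boundary circle
of a cylinder, then the endpoint of that edge has angle $2\pi$. Such a
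point, like an interior point of order $0$, is a marked point. This
proves (C3).
\end{proof}

\section{Changing the lengths of the boundary}
\label{s:resize}

Let $X$ be a minimal flat surface, with or without boundary. By a
\emph{hole} of $X$ we mean either a boundary component or an interior
singular point. A \emph{prong} is a horizontal ray going from a singular
point into the interior of $X$. There are $d+2$ prongs at an interior
point of order $d$, and $k$ prongs at a boundary point of order $k$.
Boundary points of order $0$ are ignored in this section. Every hole has
a prong: otherwise it would have a collar of closed leaves, and these
are not dense.

The $K$ prongs of a hole are cyclically ordered by the boundary
orientation (think of an interior point as a small removed disc). They
cut a neighborhood of the hole into $K$ sectors. Each sector lies on one
side of a horizontal line made of a prong, an arc of the hole, and the
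next prong. We call this arc a \emph{gap}, and we allow it to be a
single point. So the hole has $K$ gaps $g$, of lengths $\ell(g)\ge0$.
These lengths determine the hole:
\begin{itemize}
\item if they all vanish, it is an interior point of order $K-2$;
\item otherwise it is a boundary component, and each maximal string of
$k$ prongs separated by gaps of length zero issues from one boundary
point of order $k$.
\end{itemize}

If $X$ has trivial holonomy, fix $\omega$. Put $\varepsilon(g)=1$ or
$-1$ according as the sector of $g$ lies above or below its horizontal
line, in a coordinate with $dz=\omega$. These signs alternate around
each hole, and $\int_g\omega=\varepsilon(g)\ell(g)$.

\begin{proposition}
\label{pr:resize}
Assign a number $\ell'(g)\ge0$ to each gap of a minimal flat surface
$X$. If $X$ has trivial holonomy, assume that
$\sum_g\varepsilon(g)\ell'(g)=0$. Then there is a flat surface $X'$ with
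the same holes and the same cyclic sequences of prongs and gaps, in
which the gaps have lengths $\ell'(g)$. All horizontal saddle
connections of $X'$ lie in its boundary. The holonomy of $X'$ is trivial
if and only if that of $X$ is, and in that case the signs
$\varepsilon(g)$ are unchanged.
\end{proposition}

\begin{proof}
\emph{Step 1: long rectangles.}
Call an interior horizontal leaf \emph{regular} if it ends at no
singular point. All but finitely many interior leaves are regular, and
none is closed. Fix a point $O$ on a regular leaf. Let $I$ be a short
closed vertical segment through $O$, lying in the interior of $X$ and
missing the singular points, whose endpoints are on two different
regular leaves. Follow each prong, and each of the four horizontal rays
from the endpoints of $I$, until it first hits $I$; it does so by
minimality. Call the resulting segments \emph{seams}. Their interiors
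are disjoint, and their number $N$ does not depend on $I$.

All seams become long as $I$ shrinks to $O$. Indeed, given $L$, the
initial segments of length $L$ of the prongs form a compact set which
avoids $O$. Moreover, the horizontal segment of length $2L$ centered at
$O$ is the middle line of a thin embedded rectangle. Once $I$ avoids
that set and lies in that rectangle, every seam has length at least $L$.

Cutting along $I$ and the seams gives the usual first return
decomposition of $X$ into rectangles. In detail, the terminal points of
the seams divide the two banks of $I$ into open intervals. The
horizontal rays leaving one interval meet neither a singular point nor
an endpoint of $I$ up to their first return to $I$, so they sweep out a
rectangle. These rectangles cover $X$ by minimality. Their vertical
sides lie on $I$. A horizontal side consists of two seams with a gap
between them, or of one or two seams issuing from an endpoint of $I$.
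Each gap occurs once among the horizontal sides, and each seam twice. In
particular there are at most $N$ rectangles.

\smallskip
\emph{Step 2: a linear system.}
Choose a flat coordinate $z_R$ on each rectangle $R$, with $dz_R=\omega$
if the holonomy is trivial. Let $x$ be the vector of lengths of the
seams. For each $R$, the length of the bottom minus the length of the
top is zero. We write these equations as
$$
Ax+B\ell=0,
$$
where the matrices $A$ and $B$ have one row for each rectangle and have
entries in $\{0,\pm1,\pm2\}$.

We claim that $B\ell'$ lies in the image of $A$. It suffices to show
that $uB\ell'=0$ for every row vector $u=(u_R)$ with $uA=0$. Consider a
seam between rectangles $R$ and $R'$, possibly equal. Its column of $A$
gives $u_R=u_{R'}$ if it joins a top to a bottom, and $u_R=-u_{R'}$ if
it joins two tops or two bottoms. In either case the forms $u_R\,dz_R$
agree across the seam. They therefore define a parallel $1$-form on the
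nonsingular part of $X\setminus I$. This form extends across $I$,
because $I$ has a flat rectangular neighborhood $U$ with $U\setminus I$
connected. If the holonomy of $X$ is nontrivial, it follows that $u=0$.
If it is trivial, then all the $u_R$ equal one constant $c$, and
$uB\ell'=c\sum_g\varepsilon(g)\ell'(g)=0$. This proves the claim.

Since also $B\ell=-Ax$ lies in the image of $A$, the equation
\begin{equation}
\label{eq:correction}
Ay=B(\ell-\ell')
\end{equation}
has a solution. As $I$ varies, only finitely many pairs $(A,B)$ occur,
because their sizes and entries are bounded. Fix one solution $y$ for
each pair. Then $y$ stays bounded as $I$ shrinks, while all entries of
$x$ tend to infinity. Choose $I$ so short that all entries of $x'=x+y$
are positive. We have
$$
Ax'+B\ell'=0 .
$$

\smallskip
\emph{Step 3: regluing.}
Give the seams the lengths $x'$ and the gaps the lengths $\ell'$. The
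top and the bottom of each rectangle again have equal positive lengths.
Take rectangles of these new widths and of the old heights, and glue
them along $I$ and along the seams in the old pattern. Call the result
$X'$.

The same angles as before meet at the points of $I$ and at the interior
points of the seams, so these points are nonsingular. Around each hole
we find the same cyclic sequence of sectors, now with gaps of lengths
$\ell'$. Each gluing is a translation or a half-turn just as it was in
$X$, which gives the statements on holonomy and signs. Finally, no
vertical measurement has changed. So every prong crosses $I$ in the same
infinite sequence of points as before, and none of them ends at a
singular point.
\end{proof}

\section{Passing to the principal boundary and back}
\label{s:boundary}

\subsection{Closing the holes}

\begin{proof}[Proof of Theorem~\ref{th:close}]
The collection $\gamma$ contains all horizontal saddle connections, and
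$S_v$ is not a cylinder, so $S_v$ is minimal. Apply
Proposition~\ref{pr:resize} to it with $\ell'=0$. The interior singular
points keep their orders. A boundary component $\cB$ has $D_\cB+2\ge1$
prongs, so it becomes an interior point of order $D_\cB$.
\end{proof}

\subsection{Opening the holes}

\begin{proof}[Proof of Theorem~\ref{th:open}]
Fix a configuration and a number $\delta>0$. For each vertex $v$ we
build a piece $S_v$ with the prescribed label, permutation and orders,
such that $|h|=\delta w(h)$ for every half-edge, and
$\varepsilon(h)=s(h)$ if $v$ is labelled $+$ or $\circ$.

If $v$ is a $\circ$ vertex, its positive and negative half-edges have
the same total weight by~\eqref{eq:balance}. By (C2), a cylinder of any
height with suitably subdivided boundary circles will do.

Let $v$ be a $\pm$ vertex. If the label is $+$, then all entries of
$\alpha'_v$ are even by (C1), since $s$ changes sign an even number of
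times along an orbit. So for either label (C4), (C5) and the
Masur--Smillie theorem give a closed surface $S'_v$ with orders
$\alpha'_v$ and with the required holonomy. It has countably many saddle
connections. Rotate it so that none is horizontal; then it is minimal.

Let $\cB=(h_1,\dots,h_m)$ be an orbit of $\sigma$ at $v$. The
corresponding point of $S'_v$ has
$K=D_\cB+2=k(h_1)+\dots+k(h_m)\ge1$ gaps. Index the orbit so that
$k(h_m)>0$, number the gaps $0,\dots,K-1$ in cyclic order, and
$$
\text{assign } h_i \text{ to the gap number }
k(h_1)+\dots+k(h_{i-1}).
$$
If $v$ is labelled $+$, start the numbering at a gap of sign $s(h_1)$.
The signs of the gaps alternate, so by (C1) each $h_i$ is then assigned
to a gap of sign $s(h_i)$.

Do this for every orbit at $v$. For each gap $g$ of $S'_v$, let
$\ell'(g)$ be the sum of $\delta w(h)$ over the half-edges assigned to
$g$ (zero if there are none). At a $+$ vertex the hypothesis
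$\sum\varepsilon(g)\ell'(g)=0$ is~\eqref{eq:balance}. Apply
Proposition~\ref{pr:resize}, and divide each gap of positive length into
the segments $h_i$ assigned to it, in order. Exactly $k(h)$ prongs issue
from the point between $h$ and $\sigma h$, so this point has order
$k(h)$. The remaining singular points of $S'_v$ stay in the interior and
keep their orders. The result has prongs, so it is not a cylinder. This
is the piece $S_v$.

Now glue the two halves of each edge by the isometry which reverses
their boundary orientations. Let $\iota$ be the involution exchanging
these halves. The corner following $h$ is glued to the corner following
$\iota\sigma h$. So the corners close up into one cone point for each
orbit of $\iota\sigma$, of order
\begin{equation}
\label{eq:endpoint}
\sum_{h\text{ in the orbit}}\bigl(k(h)+1\bigr)-2\ \ge\ -1 .
\end{equation}
We obtain a closed connected oriented flat surface $S$, and the edges
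form a collection $\gamma$ of $n$ horizontal saddle connections with the
prescribed data. There is no other horizontal saddle connection, since
no piece has one in its interior.

The holonomy of $S$ is nontrivial. This is clear if there is a $-$
vertex. Otherwise the graph has shape d) or e). The two half-edges of a
cycle at its vertex of valence three or four then have equal signs, and
Lemma~\ref{lm:cycle} applies.

For each of the five shapes the left side of~\eqref{eq:valence} equals
$2$, so exactly $n-1$ pieces have trivial holonomy. The lengths are
proportional to the weights. By Theorem~\ref{th:count}, $\gamma$ is
\^homologous.
\end{proof}

\begin{example}
Consider a $+$ vertex of valence four with one interior point of order
$2$, with orbits $(h_1,h_2,h_3)(h_4)$, signs $1,1,-1,-1$ and boundary
orders $0,1,3,2$. This is type $+4.2c$, and $S'_v\in\cH(1,1,0)$. At one
zero the four gaps receive the lengths $2\delta,\delta,0,0$, starting
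from a positive gap. At the marked point the negative gap receives the
length $\delta$ and the positive gap stays closed. The signed sum is
$2\delta-\delta-\delta=0$, as required.
\end{example}

\begin{remark}
The construction approaches every point of the principal boundary
stratum. The surfaces $S'_v$ were arbitrary, apart from a rotation which
can be as small as we please. On them $\ell=0$, so the right side
of~\eqref{eq:correction} is proportional to $\delta$. If $I$ and $y$
serve for $\delta=1$, then $I$ and $\delta y$ serve for all
$0<\delta\le1$. As $\delta\to0$, the rectangles of $S_v$ converge to
those of $S'_v$, and the cylinders, taken of height $\delta$, disappear.
\end{remark}

\end{document}
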